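\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bfi}{{\boldsymbol{i}}}
\newcommand{\bfj}{{\boldsymbol{j}}}
\newcommand{\cn}{\mathcal N}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cb}{\mathcal B}
\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Spectral Asymptotics for $V$-variable Sierpinski Gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freiberg, Hambly and Hutchinson found the growth exponent $\gamma$ of the eigenvalue counting function $\cn$ of a random $V$-variable Sierpinski gasket. For the flat measure they also bounded $\log(\cn(\lambda)/\lambda^\gamma)$ up to unspecified constants. For every $V$ and every measure in their class we prove a central limit theorem and a law of the iterated logarithm with the exact constant. We identify the next term, which has order $(\log\lambda)^{1/3}$ and is described by the maximum of Brownian motion minus a parabola. Whenever the crossing times vary in space we determine $\cn(\lambda)$ up to a factor $1+o(1)$, and in the non-lattice case we deduce that $\cn$ is regularly varying. We characterise when $\cn(\lambda)\asymp\lambda^\gamma$ and, apart from one arithmetic case, when the Weyl limit exists.
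\end{abstract}

\maketitle

\section{Introduction}

A basic problem in analysis on fractals is to find the analogue of Weyl's law for the eigenvalue counting function $\cn(\lambda)$ of the Laplacian. For p.c.f.\ self-similar sets Kigami and Lapidus \cite{KL} showed by renewal theory that $\cn(\lambda)$, divided by a suitable power of $\lambda$, either converges or is asymptotically periodic in $\log\lambda$.

For random fractals the answer depends on how the randomness is shared between cells. On random recursive gaskets, where different cells are independent, averaging produces a Weyl limit \cite{Ham}. Central limit theorems for the remainder in some models of this kind are given in \cite{CCH}. On scale irregular gaskets, where all cells of a level are identical, Barlow and Hambly \cite{BH} determined $\cn$ up to constants and found unbounded fluctuations around the power law.

The $V$-variable fractals of \cite{BHS} lie between these two classes, having at most $V$ different subfractals at each level. Freiberg, Hambly and Hutchinson \cite{FHH} constructed Laplacians on $V$-variable gaskets for a general class of measures $\mu$. They proved that $\log\cn(\lambda)/\log\lambda$ converges almost surely to the zero $\gamma=d_s(\mu)/2$ of a pressure function. For one measure, the flat measure in the resistance metric, they went further and showed that for large $\lambda$
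\begin{equation}\label{old}
c_1\phi(\lambda)^{-c_2}\le \frac{\cn(\lambda)}{\lambda^{\gamma}}\le c_3\phi(\lambda)^{c_4},\qquad
\phi(\lambda)=\exp\sqrt{\log\lambda\,\log\log\log\lambda},
\end{equation}
with unspecified constants. These are Theorems 4.14 and 4.19 of \cite{FHH}; all statement numbers refer to its arXiv version.

Since then Minorics \cite{Min} has obtained the spectral exponent of $V$-variable Cantor measures. In a parallel geometric problem, Troscheit \cite{Tro} used the law of the iterated logarithm to prove that the upper Minkowski content of a non-degenerate homogeneous random self-similar set is infinite. We know of no sharpening of \eqref{old}. The purpose of this paper is to replace it by exact asymptotics, for all the measures of \cite{FHH}.

\subsection*{Model problems}
The two examples of \cite{FHH}, with the flat measure, illustrate the results.

In the first, the generators of the gaskets SG(2) and SG(3) are each used with positive probability. Their resistance factors are $3/5$ and $7/15$. We find that the mean of $\log\cn(\lambda)$ exceeds $\gamma\log\lambda$ by an amount of exact order $(\log\lambda)^{1/3}$ for every $V\ge2$, and that this term is absent for $V=1$. For $V\ge2$ there is also an almost sure scaling law whose ratio belongs to neither gasket. If $d_f^r$ is the dimension in the resistance metric, then
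\[
\cn\big((9/7)^{1+d_f^r}\lambda\big)/\cn(\lambda)\longrightarrow(9/7)^{d_f^r}.
\]

In the second, a triangle is replaced by seven triangles with sides $\ell$, $1-2\ell$ and $3\ell-1$, with resistances proportional to the sides. Suppose $\ell$ has a density supported in a compact subinterval of $(1/3,1/2)$. Then for every $V$, almost surely, $\cn(c\lambda)/\cn(\lambda)\to c^\gamma$ for all $c>0$. So Weyl's law holds with a slowly varying random factor, for which we give a formula.

\subsection*{Results}
Let $n(k)$ be the $k$th neck, that is the $k$th level at which the construction forces all subfractals to coincide. Let $t_\bfi$ be the crossing time of the cell $\bfi$, the product of its mass and its resistance. Put
\[
\Psi_k(\theta)=\log\sum_{|\bfi|=n(k)}t_\bfi^\theta .
\]
Then $\gamma$ is defined by $E_V\Psi_1(\gamma)=0$, and $S_k=\Psi_k(\gamma)$ is a centred random walk. Our results involve three constants,
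\begin{equation}\label{constants}
m=-E_V\Psi_1'(\gamma),\qquad \sigma^2=\Var\Psi_1(\gamma),\qquad v=E_V\Psi_1''(\gamma).
\end{equation}
Here $m>0$, while $\sigma$ measures variability between scales and $v$ measures variability in space.

We show in Theorem~\ref{thm:fluc} that, for all $V$ and all $\mu$,
\begin{equation}\label{intro1}
\log\cn(e^s)=\gamma s+S_{\lfloor s/m\rfloor}+R(s),\qquad
\frac{R(s)}{s^{1/3}}\Rightarrow\frac{(v\sigma^4)^{1/3}}{m}\max_{u\in\br}\Big(B(u)-\frac{u^2}2\Big),
\end{equation}
where $B$ is a two-sided Brownian motion, and that $R(s)=O(s^{1/3}(\log s)^{2/3})$ almost surely. This gives a central limit theorem for $\log\cn$, and the almost sure limits
\begin{equation}\label{intro2}
\limsup_{\lambda\to\infty}\frac{\log(\cn(\lambda)/\lambda^\gamma)}{\log\phi(\lambda)}
=-\liminf_{\lambda\to\infty}\frac{\log(\cn(\lambda)/\lambda^\gamma)}{\log\phi(\lambda)}=\sigma\sqrt{2/m}.
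\end{equation}
Thus \eqref{old} holds for every $\mu$ once $c_2$ and $c_4$ exceed $\sigma\sqrt{2/m}$, and it fails if either is smaller. For the gaskets of \cite{BH}, where $V=1$ and $v=0$, \eqref{intro2} follows directly from the estimates in that paper.

The term $R(s)$ needs both kinds of variability. If $v>0$, cells with crossing time about $e^{-s}$ occur at many necks. Moving $j$ necks away from the typical one costs order $j^2/s$ in the exponent, but may gain order $\sqrt j$ from the walk $S$. The two balance at $j\asymp s^{2/3}$.

Theorem~\ref{thm:equiv} gives the counting function itself. If $v>0$ then almost surely
\begin{equation}\label{intro3}
\cn(\lambda)\sim\Big(\frac{m}{2\pi v\log\lambda}\Big)^{1/2}\sum_{k\ge0}A_k\min_{0\le\theta\le1}\sum_{|\bfi|=n(k)}(\lambda t_\bfi)^\theta .
\end{equation}
In the non-lattice case $(A_k)$ is a stationary sequence, independent of $\lambda$, and $A_k$ is a spectral invariant of the subfractal at the $k$th neck. In the lattice case $A_k$ is periodic in $\log\lambda$. If $v=0$ no averaging takes place, and the counterpart of \eqref{intro3} is an identity, see \eqref{v0}.

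Finally, $\cn(\lambda)\asymp\lambda^\gamma$ if and only if $\sigma=0$, a condition which Lemma~\ref{lem:sigma} expresses in terms of the generators. Under a non-arithmetic assumption, $\cn(\lambda)/\lambda^\gamma$ has a positive finite limit if and only if $\sigma=0<v$, see Corollary~\ref{cor:weyl}. In the arithmetic case with $\sigma=0<v$ we prove convergence to a non-random periodic function, but we do not decide whether this function can be constant. That case includes deterministic gaskets with non-symmetric weights. We do not treat the pointwise heat kernel.

\medskip
The decomposition at necks and the basic eigenvalue bounds come from \cite{FHH}, where the use of necks is credited to Scealy. The bracketing defect is the forcing term of the renewal equations in \cite{KL,Ham}. We combine these with exponential tilting as in \cite{BR}, and with the Fourier proof of the local limit theorem \cite{Sto}. Related local limit theorems for branching random walks in a time random environment are in \cite{HL,GL}. The limit law in \eqref{intro1} is studied in \cite{Gro,JLM}. Section~6 uses the localised eigenfunctions of Barlow and Kigami \cite{BK} and martingale projections as in \cite{Wu}.

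Section~2 recalls the model and describes the cases $v=0$ and $\sigma=0$. In Section~3 we estimate $\cn$ up to powers of $\log\lambda$. The fluctuations are treated in Section~4, formula \eqref{intro3} in Section~5 and the Weyl limit in Section~6.

\section{$V$-Variable Gaskets and Their Scale Factors}

\subsection{Overview}
We fix the setting, which is that of \cite{FHH}, and list the results we take from there. We then split the tree into independent blocks and determine when $v$ and $\sigma$ vanish. Throughout, $c$ and $C$ are positive non-random constants which depend only on the model and may change from line to line.

\subsection{Trees and Necks}
Let $P$ be a probability measure on a family of iterated function systems (IFSs) $F=\{\psi_i^F\}_{i=1}^{N^F}$ of similitudes of $\br^d$, $d\ge2$. Each $F$ generates an affine nested fractal whose set of essential fixed points is the vertex set $V_0$ of a fixed regular simplex. The open set condition holds with one bounded open set for all $F$, and two distinct cells $\psi_i^F(V_0)$ share at most one point. The numbers $N^F\ge d+1$ are bounded and the contraction ratios are bounded away from $0$.

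Each $F$ carries resistance factors $r_i^F$. They are invariant under the symmetry group $\mathfrak S$ of the simplex and give a harmonic structure for the complete graph on $V_0$. It also carries weights $w_i^F$, of which no symmetry is required. Both are measurable in $F$, and
\[
0<r_{\inf}\le r_i^F\le r_{\sup}<1,\qquad 0<w_{\inf}\le w_i^F\le w_{\sup}<\infty .
\]

Fix $V\ge1$. An \emph{environment} gives each type in $\{1,\dots,V\}$ an IFS $F$ with law $P$ and a list of $N^F$ uniformly distributed types, all chosen independently. The root of the tree has a uniform type. An i.i.d.\ sequence of environments is then applied, the $n$th giving each node of level $n-1$ its IFS and the types of its children. We write $P_V$ and $E_V$ for the resulting probability and expectation.

For a node $\bfi$ of level $|\bfi|$, let $\psi_\bfi$ be the composition of the maps along the branch to $\bfi$, and let $r_\bfi,w_\bfi$ be the products of the factors along it. The tree defines a connected compact set $K$, and the subtree at $\bfi$ defines a set $K^\bfi$. We put $K_\bfi=\psi_\bfi(K^\bfi)$ and $V_n=\bigcup_{|\bfi|=n}\psi_\bfi(V_0)$. A \emph{cut} is a finite set of nodes meeting each infinite branch exactly once.

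Level $n$ is a \emph{neck} if all the types listed in the $n$th environment are equal. Let $0=n(0)<n(1)<\cdots$ enumerate the root level and the necks. The gaps $Y_k=n(k)-n(k-1)$ are i.i.d.\ geometric variables. All nodes of level $n(k)$ have the same subtree, whose fractal we call $K^{(k)}$. The first $Y_{k+1}$ levels of this subtree form the $(k+1)$th \emph{block}, and $\cb_{k+1}$ is its set of leaves. The blocks, labelled by their IFSs, are i.i.d.

\subsection{Dirichlet Forms and Measures}
Let $\ce_0$ be the energy of the complete graph on $V_0$ with unit conductances. The forms $\ce_n(f)=\sum_{|\bfi|=n}r_\bfi^{-1}\ce_0(f\circ\psi_\bfi)$ increase to a resistance form $(\ce,\cf)$ on $K$, whose trace on $V_n$ is $\ce_n$. The non-atomic probability measure $\mu$ is determined by
\[
\mu_\bfi:=\mu(K_\bfi)=w_\bfi\Big/\sum_{|\bfj|=|\bfi|}w_\bfj\qquad\text{when $|\bfi|$ is a neck.}
\]
The \emph{flat measure} has weights $w_i^F=(r_i^F)^{d_f^r}$, where $E_V\log\sum_{|\bfi|=n(1)}r_\bfi^{d_f^r}=0$. The \emph{crossing time} of $\bfi$ is $t_\bfi=r_\bfi\mu_\bfi$.

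Let $\cf_D$ consist of the functions in $\cf$ vanishing on $V_0$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $(\ce,\cf_D)$ on $L^2(\mu)$, and put $\cn(\lambda)=\#\{j:\lambda_j\le\lambda\}$. The Neumann counting function differs from $\cn$ by at most $d+1$, so our asymptotic results apply to it too. A superscript $\bfi$ or $(k)$ marks the corresponding object for $K^\bfi$ or $K^{(k)}$.

\begin{propn}[{\cite[Sections 3.2, 3.3, Lemmas 4.1, 4.3]{FHH}}]\label{prop:FHH}
The following hold for every tree with infinitely many necks.
\begin{itemize}
\item[(a)] For every cut $\Lambda$,
\[
\ce(f)=\sum_{\bfi\in\Lambda}r_\bfi^{-1}\ce^\bfi(f\circ\psi_\bfi),\qquad
\int f\,d\mu=\sum_{\bfi\in\Lambda}\mu_\bfi\int f\circ\psi_\bfi\,d\mu^\bfi .
\]
\item[(b)] $|f(x)-f(y)|^2\le C\ce(f)$ for $f\in\cf$ and $x,y\in K$.
\item[(c)] $\cn(\lambda)\le C\lambda$. In particular $\lambda_1\ge e^{-C_0}$ for a constant $C_0>0$.
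\item[(d)] For $n\ge2$ we have $\lambda_1\le Cr_{\inf}^{-n}/\mu(K\setminus K_{b,n})$, where $K_{b,n}$ is the union of the $d+1$ sets $K_\bfi$ of level $n$ which meet $V_0$.
\end{itemize}
\end{propn}

The functions in $\cf_D$ which vanish on $\bigcup_{\bfi\in\Lambda}\psi_\bfi(V_0)$ form a subspace of codimension at most $(d+1)|\Lambda|$. By (a), the eigenvalue problem on this subspace is the direct sum of the rescaled Dirichlet problems on the $K^\bfi$. The min-max principle therefore gives the usual bracketing: for every cut $\Lambda$,
\begin{equation}\label{bracket}
0\le\cn(\lambda)-\sum_{\bfi\in\Lambda}\cn^\bfi(t_\bfi\lambda)\le(d+1)|\Lambda| .
\end{equation}
At level $n=Y_{k+1}+Y_{k+2}$ the set $K^{(k)}$ has at least $(d+1)^2$ cells, each of mass at least $e^{-Cn}$. So (d) gives
\begin{equation}\label{bottom}
\log\lambda_1^{(k)}\le C(Y_{k+1}+Y_{k+2}).
\end{equation}

\subsection{Scale Factors}
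For $\bfi\in\cb_k$ let $x_\bfi$ be minus the logarithm of the crossing time of $\bfi$ in $K^{(k-1)}$. Then
\[
cY_k\le x_\bfi\le CY_k,\qquad |\cb_k|\le e^{CY_k}.
\]
Crossing times multiply from one neck to the next. Hence the measure
\[
\nu_k=\sum_{|\bfi|=n(k)}\delta_{-\log t_\bfi}
\]
is the convolution of the measures $\sum_{\bfi\in\cb_j}\delta_{x_\bfi}$, $j\le k$. Also $\Psi_k=L_1+\dots+L_k$, where the functions
\[
L_j(\theta)=\log\sum_{\bfi\in\cb_j}e^{-\theta x_\bfi}
\]
are i.i.d. The quantities $-L_j'$, $L_j''$ and $-L_j'''$ are the mean, variance and third central moment of $x_\bfi$ under the probabilities $e^{-\theta x_\bfi-L_j(\theta)}$. So for $\theta\in[0,1]$,
\begin{equation}\label{Lbounds}
|L_j|\le CY_j,\quad cY_j\le-L_j'\le CY_j,\quad 0\le L_j''\le CY_j^2,\quad |L_j'''|\le CY_j^3 .
\end{equation}
As $L_1(0)>0>\log r_{\sup}\ge L_1(1)$, the zero $\gamma$ of $E_VL_1$ lies in $(0,1)$. We define $m,\sigma,v$ by \eqref{constants} and set
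\[
S_k=\Psi_k(\gamma),\qquad M_k=-\Psi_k'(\gamma),\qquad k_s=\lfloor s/m\rfloor .
\]

\begin{defn}
Note that $v=0$ exactly when the $x_\bfi$, $\bfi\in\cb_1$, are almost surely all equal. If $v>0$, the \emph{span} $h$ is the largest positive number such that almost surely $x_\bfi-x_\bfj\in h\bz$ for all $\bfi,\bfj\in\cb_1$. We put $h=0$ if there is no such number.
\end{defn}

Let $b_k=-\log t_{1\cdots1}$, where the word has length $n(k)$. Then $(b_k)$ is a random walk, and if $h>0$ the measure $\nu_k$ is carried by $b_k+h\bz$.

\subsection{Degenerate Cases}
We use two events of positive probability. The first is $\{Y_1=1\}$, on which the IFS at the root has a law equivalent to $P$. The second, $\mathcal A$, is defined for $V\ge2$: we require that $Y_1=2$, that the first child of the root has type $1$, and that the other children have type $2$. Given $\mathcal A$, the IFSs $F_0,F,F'$ at the root, its first child and its other children have a joint law equivalent to $P^{\otimes3}$.

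\begin{lem}\label{lem:span}
Let $F,F'$ have law $P$, with $F'=F$ if $V=1$ and $F,F'$ independent if $V\ge2$. Let $a\ge0$. The differences $x_\bfi-x_\bfj$, $\bfi,\bfj\in\cb_1$, almost surely all lie in $a\bz$ if and only if the numbers $\log(r_i^Fw_i^F)-\log(r_j^{F'}w_j^{F'})$ almost surely all lie in $a\bz$.
\end{lem}

\begin{proof}
For $V=1$ the two conditions are identical. For $V\ge2$ the second says that $\log(r_i^Fw_i^F)$ is almost surely a constant modulo $a\bz$. This implies the first, because all words in $\cb_1$ have the same length. Conversely, assume the first. The event $\{Y_1=1\}$ shows that $\log(r_i^Fw_i^F)$ does not depend on $i$ modulo $a\bz$. Comparing the words $11$ and $21$ on $\mathcal A$ then shows that it does not depend on $F$.
\end{proof}

Taking $a=0$ gives a criterion for $v=0$. In the first model problem $v=0$ if $V=1$, while $v>0$ and $h=(1+d_f^r)\log(9/7)$ if $V\ge2$. In the second, $v>0$ and $h=0$.

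Put $W^F=\sum_iw_i^F$, $p_i^F=w_i^F/W^F$ and $t_i^F=r_i^Fp_i^F$. Let $\gamma_F$ be the solution of $\sum_i(t_i^F)^{\gamma_F}=1$.

\begin{lem}\label{lem:sigma}
We have $\sigma=0$ if and only if $\gamma_F$ is $P$-a.s.\ constant and, in case $V\ge2$, $W^F$ is also $P$-a.s.\ constant. In that case $\gamma_F=\gamma$, and at every node $\mu_\bfi$ and $t_\bfi$ are the products of the $p_i^F$ and of the $t_i^F$ along the branch.
\end{lem}

\begin{proof}
If $V=1$, or if $W^F$ is constant, the product formulas follow from the definition of $\mu$. If also $\gamma_F$ is constant, then $\sum t_\bfi^{\gamma_F}=1$ over every cut. Hence $\gamma=\gamma_F$ and $\sigma=0$.

Conversely, suppose $L_1(\gamma)=0$ almost surely. The event $\{Y_1=1\}$ gives $\gamma_F=\gamma$ almost surely. Let $V\ge2$, and write $p=p_1^{F_0}$, $q=(t_1^{F_0})^\gamma$, $W=W^F$ and $W'=W^{F'}$. On $\mathcal A$ the equation $L_1(\gamma)=0$ reads
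\[
qW^\gamma+(1-q)W'^\gamma=\big(pW+(1-p)W'\big)^\gamma .
\]
This holds $P^{\otimes3}$-a.e., and so also with $W$ and $W'$ exchanged. Adding the two equations,
\[
W^\gamma+W'^\gamma=\big(pW+(1-p)W'\big)^\gamma+\big(pW'+(1-p)W\big)^\gamma .
\]
Since $0<p<1$ and $x\mapsto x^\gamma$ is strictly concave, $W=W'$.
\end{proof}

For the flat measure $\gamma=d_f^r/(1+d_f^r)$ and $L_1(\gamma)=(1-\gamma)\log\sum_{|\bfi|=n(1)}r_\bfi^{d_f^r}$. So $\sigma=0$ exactly when $\sum_i(r_i^F)^{d_f^r}=1$ almost surely, that is when the generators have a common resistance dimension. In particular $\sigma>0$ in the first model problem.

\section{Estimates for the Counting Function}

\subsection{Overview}
We write $\cn$ as a sum of non-negative contributions, one from each neck. We then compare each contribution with its Chernoff bound. All estimates hold with non-random constants on an event of high probability, so that they can be used both almost surely and in the mean.

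\subsection{Decomposition at Necks}
Define the \emph{bracketing defect} at the $k$th neck by
\[
\xi_k(a)=\cn^{(k)}(e^a)-\sum_{\bfi\in\cb_{k+1}}\cn^{(k+1)}(e^{a-x_\bfi}),\qquad a\in\br .
\]
The sequence $(\xi_k)$ is stationary, and $\xi_k$ is a function of the blocks after the $k$th. By \eqref{bracket} and Proposition~\ref{prop:FHH}(c),
\begin{equation}\label{xibound}
0\le\xi_k(a)\le Ce^{CY_{k+1}},\qquad \xi_k(a)=0\ \text{ for }a<-C_0 .
\end{equation}
Since $\nu_k$ is carried by $[k\log(1/r_{\sup}),\infty)$, telescoping gives the finite sum
\begin{equation}\label{decomp}
\cn(e^s)=\sum_{k\ge0}\int\xi_k(s-x)\,\nu_k(dx).
\end{equation}
If $v=0$ then $\nu_k$ is a point mass of size $e^{S_k+\gamma M_k}$ at $M_k$, and \eqref{decomp} becomes
\begin{equation}\label{v0}
\cn(e^s)=\sum_{k\ge0}e^{S_k+\gamma M_k}\xi_k(s-M_k).
\end{equation}
Fix $D\ge2/m$ with $D\log(1/r_{\sup})\ge3$. For large $s$, the terms with $k>Ds$ do not contribute to $\cn(\lambda)$ when $\lambda\le e^{2s}$.

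\begin{lem}\label{lem:good}
There are events $\Omega_s$, depending only on $\lfloor s\rfloor$, with $P_V(\Omega_s^c)=O(s^{-2})$, on which the following hold for all $0\le l<k\le Ds+2$:
\begin{gather}
Y_k\le C\log s,\qquad \sum_{j\le k}Y_j^3\le Cs,\qquad |\Psi_k''(\gamma)-vk|\le s^{3/5},\label{good1}\\
|S_k-S_l|+|M_k-M_l-m(k-l)|\le C\big(\sqrt{(k-l)\log s}+\log s\big).\label{good2}
\end{gather}
In particular, almost surely $\Omega_s$ holds for all large $s$.
\end{lem}

\begin{proof}
By \eqref{Lbounds}, the variables $Y_j$, $L_j(\gamma)$ and $L_j'(\gamma)$ have exponential moments. For large $C$, Bernstein's inequality shows that the bound on $Y_k$ and \eqref{good2} fail with probability $O(s^{-4})$ for each pair $l,k$. The variables $Y_j^3$ and $L_j''(\gamma)$ have all moments. By the inequalities of Doob and Burkholder, the maximum of their centred partial sums has twentieth moment $O(s^{10})$, which gives the other two bounds. The last claim follows from the Borel--Cantelli lemma.
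\end{proof}

For the rest of this section we work on $\Omega_s$, with $s$ above a non-random threshold.

\subsection{Partition Sums}
Define $H_k(s)$ and $J_k(s)\ge0$ by
\[
H_k(s)=\min_{0\le\theta\le1}e^{\theta s+\Psi_k(\theta)}=e^{\gamma s+S_k-J_k(s)},
\]
and let $\theta_k=\theta_k(s)$ be a minimiser. Markov's inequality gives
\begin{equation}\label{chernoff}
\nu_k\big((-\infty,s-a]\big)\le e^{-\theta_ka}H_k(s),\qquad a\in\br .
\end{equation}
Put
\[
I_s=\{k:|k-s/m|\le s^{4/5}\},\qquad H^*(s)=\max_{k\in I_s}H_k(s).
\]

\begin{lem}\label{lem:shape}
Suppose $v>0$.
\begin{itemize}
\item[(a)] If $k\le Ds$ then $J_k(s)\ge c(s-M_k)^2/s$.
\item[(b)] Uniformly in $k\in I_s$ we have $\theta_k=\gamma+O(s^{-1/5})$, $-\Psi_k'(\theta_k)=s$, $\Psi_k''(\theta_k)=vs/m+O(s^{4/5})$ and
\[
J_k(s)=\big(1+O(s^{-1/5})\big)\frac{m(s-M_k)^2}{2vs}.
\]
\item[(c)] $H^*(s)\ge e^{\gamma s-C\sqrt{s\log s}}$. If $k\le Ds$ and $k\notin I_s$ then $H_k(s)\le e^{-cs^{3/5}}H^*(s)$.
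\end{itemize}
\end{lem}

\begin{proof}
By Taylor's theorem,
\begin{equation}\label{taylor}
J_k(s)=\max_{-\gamma\le u\le1-\gamma}\Big(u(M_k-s)-\tfrac12u^2\Psi_k''(\tilde\theta)\Big),
\end{equation}
with $\tilde\theta$ between $\gamma$ and $\gamma+u$. For $k\le Ds$, \eqref{Lbounds} and \eqref{good1} bound $M_k$, $\Psi_k''$ and $|\Psi_k'''|$ by $Cs$. Taking $u=\epsilon(M_k-s)/s$ with a small constant $\epsilon$ gives (a).

If $k\in I_s$ then $|s-M_k|\le Cs^{4/5}$ and
\[
\Psi_k''(\theta)=vs/m+O(s^{4/5}+s|\theta-\gamma|).
\]
So the increasing function $s+\Psi_k'(\theta)$ vanishes within $O(s^{-1/5})$ of $\gamma$, and its zero is $\theta_k$. Substituting in \eqref{taylor} gives (b).

By \eqref{good2}, $|S_k|+|M_k-mk|\le C\sqrt{s\log s}$ for $k\le Ds$. Hence (b) gives $J_{k_s}(s)=O(\log s)$, and (a) gives $J_k(s)\ge cs^{3/5}$ for $k\notin I_s$. This proves (c).
\end{proof}

For $v>0$ and $k\in I_s$ define the probability measure $Q_k=Q_{k,s}$ by
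\begin{equation}\label{tilt}
\nu_k(dx)=H_k(s)e^{\theta_k(x-s)}Q_k(dx).
\end{equation}
It is the law of a sum of $k$ independent variables, the $j$th taking the value $x_\bfi$, $\bfi\in\cb_j$, with probability $e^{-\theta_kx_\bfi-L_j(\theta_k)}$. Its mean is $s$ and its variance is $\varsigma^2=vs/m+O(s^{4/5})$. The third absolute central moments of the summands add up to $O(s)$. The Berry--Esseen theorem \cite[Section XVI.5]{Fel} gives
\begin{equation}\label{BE}
\sup_x\big|Q_k((-\infty,x])-\Phi((x-s)/\varsigma)\big|\le Cs^{-1/2},
\end{equation}
where $\Phi$ is the standard normal distribution function.

\subsection{Two-Sided Bounds}

\begin{propn}\label{prop:two}
On $\Omega_s$, for large $s$,
\begin{align}
s^{-C}H^*(s)\le\cn(e^s)&\le s^CH^*(s)&&\text{if }v>0,\label{two1}\\
|\log\cn(e^s)-\gamma s-S_{k_s}|&\le Cs^{1/4}\log s&&\text{if }v=0.\label{two2}
\end{align}
\end{propn}

\begin{proof}
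By \eqref{bottom} we can take $a=C\log s$ with $\log\lambda_1^{(k)}\le a$ for all $k\le Ds$. Then \eqref{bracket} at level $n(k)$ gives
\begin{equation}\label{lower}
\cn(e^s)\ge\nu_k\big((-\infty,s-a]\big).
\end{equation}

Suppose $v>0$. By \eqref{BE} there is a constant $b$ with $Q_k((s-a-b,s-a])\ge s^{-1/2}$ for all $k\in I_s$. By \eqref{tilt} and \eqref{lower},
\[
\cn(e^s)\ge s^{-1/2}e^{-a-b}H_k(s),
\]
which is the lower bound. On the other hand \eqref{xibound}, \eqref{decomp} and \eqref{chernoff} give $\cn(e^s)\le s^C\sum_{k\le Ds}H_k(s)$. The upper bound follows from Lemma~\ref{lem:shape}(c).

Suppose $v=0$, and let $k$ be the last index with $M_k\le s-a$. Then $s-M_k=O(\log s)$ and $|k-k_s|\le C\sqrt{s\log s}$. By \eqref{lower}, \eqref{bracket} and Proposition~\ref{prop:FHH}(c),
\[
1\le e^{-S_k-\gamma M_k}\cn(e^s)\le Ce^{s-M_k}+d+1 .
\]
Thus $\log\cn(e^s)=\gamma s+S_k+O(\log s)$, and \eqref{good2} bounds $S_k-S_{k_s}$.
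\end{proof}

\section{Fluctuations of the Counting Function}

\subsection{Overview}
Proposition~\ref{prop:two} reduces $\log\cn$ to the maximum of a random walk minus a parabola. We find the limit law of this maximum and deduce \eqref{intro1} and \eqref{intro2}. Let $Z$ be a standard normal variable, let $B$ be an independent two-sided standard Brownian motion, and put
\[
\cm=\max_{u\in\br}\big(B(u)-u^2/2\big).
\]

\subsection{A Random Walk Minus a Parabola}
For $\beta>0$ let
\[
\cm_s(\beta)=\max_{k\in I_s}\big(S_k-S_{k_s}-\beta(k-k_s)^2/s\big)\ge0 .
\]

\begin{lem}\label{lem:max}
On $\Omega_s$ we have $\cm_s(\beta)\le C_\beta s^{1/3}(\log s)^{2/3}$. The variables $s^{-1/3}\cm_s(\beta)$, for large $s$, are uniformly integrable, and
\[
\big(s^{-1/2}S_{k_s},\ s^{-1/3}\cm_s(\beta)\big)\Rightarrow\big(\sigma m^{-1/2}Z,\ (\sigma^4/2\beta)^{1/3}\cm\big).
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{good2} on maximising $C\sqrt{j\log s}-\beta j^2/s$ over $j$.

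Let $T\ge1$. Apply Kolmogorov's inequality on each range $2^iTs^{2/3}<|k-k_s|\le2^{i+1}Ts^{2/3}$. The probability that some $k$ with $|k-k_s|>Ts^{2/3}$ gives a positive term in $\cm_s(\beta)$ is at most
\begin{equation}\label{dyadic}
\sum_{i\ge0}\frac{2\sigma^22^{i+1}Ts^{2/3}}{(\beta4^iT^2s^{1/3})^2}\le C_\beta T^{-3}.
\end{equation}
Using Kolmogorov's inequality on the remaining range as well, with $T=\sqrt y$, we obtain for $y\ge1$
\[
P_V\big(\cm_s(\beta)>ys^{1/3}\big)\le CTy^{-2}+C_\beta T^{-3}\le C_\beta y^{-3/2}.
\]
This gives uniform integrability.

By Donsker's theorem, the process $s^{-1/3}(S_{k_s+\lfloor us^{2/3}\rfloor}-S_{k_s})$ converges to $\sigma B(u)$ on $[-T,T]$. Together with \eqref{dyadic}, this gives
\[
s^{-1/3}\cm_s(\beta)\Rightarrow\max_u\big(\sigma B(u)-\beta u^2\big),
\]
and by scaling the limit has the law of $(\sigma^4/2\beta)^{1/3}\cm$. Finally, $\cm_s(\beta)$ is independent of $S_{\min I_s}$, and $s^{-1/2}(S_{k_s}-S_{\min I_s})\to0$ in $L^2$. The central limit theorem gives the joint convergence.
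\end{proof}

\subsection{The Limit Theorems}
Since $\cn(\lambda)$ can vanish, we work with $\log(1+\cn)$. Put $c_*=(v\sigma^4)^{1/3}/m$.

\begin{thm}\label{thm:fluc}
For any $V$ and any weights, define $R(s)$ by
\[
\log\big(1+\cn(e^s)\big)=\gamma s+S_{\lfloor s/m\rfloor}+R(s).
\]
Then $R(s)=O(s^{1/3}(\log s)^{2/3})$ almost surely, $s^{-1/3}E_VR(s)\to c_*E\cm$, and
\[
\big(s^{-1/2}S_{\lfloor s/m\rfloor},\ s^{-1/3}R(s)\big)\Rightarrow\big(\sigma m^{-1/2}Z,\ c_*\cm\big).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:FHH}(c), $|R(s)|\le Cs+|S_{k_s}|$ on the whole probability space. Hence $E_V[|R(s)|;\Omega_s^c]\to0$, and it is enough to work on $\Omega_s$. If $v=0$ then $c_*=0$ and all the claims follow from \eqref{two2}.

Let $v>0$ and $\beta=m^3/2v$. By \eqref{two1},
\[
R(s)=\max_{k\in I_s}\big(S_k-S_{k_s}-J_k(s)\big)+O(\log s).
\]
For $k\in I_s$ we have $s-M_k=m(k_s-k)+O(\sqrt{s\log s})$. So for each $\epsilon\in(0,1)$ and large $s$, Lemma~\ref{lem:shape}(b) gives
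\[
\big|J_k(s)-\beta(k-k_s)^2/s\big|\le\epsilon\beta(k-k_s)^2/s+C_\epsilon\log s .
\]
Therefore, on $\Omega_s$,
\[
\cm_s\big((1+\epsilon)\beta\big)-C_\epsilon\log s\le R(s)\le\cm_s\big((1-\epsilon)\beta\big)+C_\epsilon\log s .
\]
Apply Lemma~\ref{lem:max} and let $\epsilon\to0$, noting that $(\sigma^4/2\beta)^{1/3}=c_*$.
\end{proof}

\begin{cor}\label{cor:lil}
For any $V$ and any weights, \eqref{intro2} holds almost surely. Moreover
\[
\frac{\log(1+\cn(\lambda))-\gamma\log\lambda}{\sqrt{\log\lambda}}\Rightarrow\frac{\sigma}{\sqrt m}Z
\]
and
\[
E_V\log\big(1+\cn(\lambda)\big)=\gamma\log\lambda+\big(c_*E\cm+o(1)\big)(\log\lambda)^{1/3}.
\]
\end{cor}

\begin{proof}
Combine the theorem with the Hartman--Wintner law of the iterated logarithm for $(S_k)$, and with $E_VS_k=0$.
\end{proof}

\begin{rem}
We have $0<E\cm<\infty$; formulas for this constant are given in \cite{JLM}. So the mean has a correction of exact order $(\log\lambda)^{1/3}$ precisely when $\sigma$ and $v$ are both positive.
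\end{rem}

\section{An Asymptotic Formula}

\subsection{Overview}
In this section $v>0$. We replace \eqref{BE} by a local limit theorem and so obtain \eqref{intro3}. The defects $\xi_k$ are irregular and are not uniformly bounded. We avoid estimating their oscillation by using only that they are non-negative and that $\cn$ is increasing. Put
\[
c_s=\Big(\frac{m}{2\pi vs}\Big)^{1/2}.
\]

\subsection{A Local Limit Theorem}

\begin{lem}\label{lem:llt}
Almost surely the following holds as $s\to\infty$, uniformly in $k\in I_s$ and $|a|\le2(\log s)^2$.
\begin{itemize}
\item[(a)] If $h=0$, then $Q_k([s-a,s-a+\delta])\sim c_s\delta$ for each $\delta>0$.
\item[(b)] If $h>0$ and $s-a\in b_k+h\bz$, then $Q_k(\{s-a\})\sim c_sh$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi(u)=\int e^{\im u(x-s)}Q_k(dx)$. There is a constant $C_1$ such that, for every $\theta\in[0,1]$, the probabilities $q_\bfi=e^{-\theta x_\bfi-L_j(\theta)}$ on $\cb_j$ are at least $e^{-C_1Y_j}$. Define
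\[
g_j(u)=e^{-2C_1Y_j}\sum_{\bfi,\bfj\in\cb_j}\frac{1-\cos u(x_\bfi-x_\bfj)}{u^2},
\]
extended by continuity to $u=0$. The $g_j$ are i.i.d., do not depend on $\theta$, and satisfy $0\le g_j\le CY_j^2$. Moreover
\[
\Big|\sum_{\bfi\in\cb_j}q_\bfi e^{\im ux_\bfi}\Big|^2=1-\sum_{\bfi,\bfj\in\cb_j}q_\bfi q_\bfj\big(1-\cos u(x_\bfi-x_\bfj)\big)\le e^{-u^2g_j(u)} .
\]
Let $U=\pi/h$ if $h>0$, and let $U$ be any positive integer if $h=0$. The continuous function $E_Vg_1$ is positive on $[-U,U]$. At $0$ this holds because $v>0$, and elsewhere by the definition of $h$. By the strong law of large numbers in $C[-U,U]$ \cite[Corollary 7.10]{LT}, almost surely $k^{-1}\sum_{j\le k}g_j\to E_Vg_1$ uniformly. Hence, for all large $s$ and all $k\in I_s$,
\begin{equation}\label{cf}
|\varphi(u)|\le e^{-c_Usu^2},\qquad |u|\le U .
\end{equation}

Fix a realisation for which \eqref{cf} holds for each $U$ and $\Omega_s$ holds eventually. To prove uniformity it suffices to let $s\to\infty$ along a sequence, with arbitrary admissible $k$ and $a$. By \eqref{BE}, $\varphi(u/\sqrt s)\to e^{-vu^2/2m}$. Also $a/\sqrt s\to0$. In case (b), dominated convergence gives
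\[
\sqrt s\,Q_k(\{s-a\})=\frac h{2\pi}\int_{|u|\le\pi\sqrt s/h}e^{\im ua/\sqrt s}\varphi(u/\sqrt s)\,du\to h\Big(\frac m{2\pi v}\Big)^{1/2}.
\]
In case (a), let $f$ be continuous and integrable, with Fourier transform $\hat f$ of compact support. In the same way,
\[
\sqrt s\int f(x-s+a)\,Q_k(dx)=\frac1{2\pi}\int\hat f\Big(\frac u{\sqrt s}\Big)e^{\im ua/\sqrt s}\varphi\Big(\frac u{\sqrt s}\Big)du\to\Big(\frac m{2\pi v}\Big)^{1/2}\int f .
\]
Selberg's construction \cite{Vaa} gives such functions with $f_-\le\mathbf 1_{[0,\delta]}\le f_+$ and $\int(f_+-f_-)$ arbitrarily small. This proves (a).
\end{proof}

\subsection{The Formula}
Define
\[
A_k(s)=\begin{cases}
\displaystyle\int_\br e^{-\gamma a}\xi_k(a)\,da&\text{if }h=0,\\[2mm]
\displaystyle h\sum_{a\in s-b_k+h\bz}e^{-\gamma a}\xi_k(a)&\text{if }h>0.
\end{cases}
\]
By \eqref{xibound}, $0\le A_k(s)\le Ce^{CY_{k+1}}$.

\begin{thm}\label{thm:equiv}
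Suppose $v>0$. Almost surely, as $s\to\infty$,
\[
\cn(e^s)\sim\Sigma(s):=c_s\sum_{k\ge0}A_k(s)H_k(s).
\]
Moreover $\cn(e^{s+y})/\cn(e^s)\to e^{\gamma y}$ for every $y\in\br$ if $h=0$, and for every $y\in h\bz$ if $h>0$.
\end{thm}

\begin{proof}
Fix a realisation as in Lemma~\ref{lem:llt}, and fix $y$ as in the statement. We show that $\cn(e^{s+y})\sim e^{\gamma y}\Sigma(s)$, which gives both claims.

Suppose first that $h=0$. For $\delta\in(0,1)$, \eqref{decomp} and Fubini's theorem give
\begin{equation}\label{smooth}
\overline\cn(y):=\frac1\delta\int_0^\delta\cn(e^{s+y+z})\,dz=\frac1\delta\sum_{k\le Ds}\int\xi_k(a)\,\nu_k\big([s+y-a,s+y-a+\delta]\big)\,da .
\end{equation}
Call a pair $(k,a)$ \emph{central} if $k\in I_s$ and $-C_0\le a\le(\log s)^2$. We claim that the other pairs contribute $o(\cn(e^s))$ both to \eqref{smooth} and to $\Sigma(s)$.

Since $H_k(s)\le e^sr_{\sup}^k$ and $A_k\le k^C$ for large $k$, the terms of $\Sigma(s)$ with $k>Ds$ sum to $o(1)$. For $k\le Ds$ we have $\xi_k\le s^C$, and the integrand in \eqref{smooth} vanishes outside $-C_0\le a\le s+y+1$. By \eqref{chernoff} and Lemma~\ref{lem:shape}(c), the indices $k\notin I_s$ therefore contribute at most $s^Ce^{-cs^{3/5}}H^*(s)$. For $k\in I_s$ we have $\theta_k\ge\gamma/2$, so the range $a>(\log s)^2$ contributes at most $s^Ce^{-\gamma(\log s)^2/2}H^*(s)$. The lower bound in \eqref{two1} now proves the claim.

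For central pairs $(\theta_k-\gamma)(y-a)\to0$ uniformly. Hence \eqref{tilt} and Lemma~\ref{lem:llt}(a) give, uniformly,
\[
\delta^{-1}\nu_k\big([s+y-a,s+y-a+\delta]\big)=e^{O(\delta)+o(1)}c_sH_k(s)e^{\gamma(y-a)},
\]
where the $O(\delta)$ term is at most $\delta$ in absolute value. As $\xi_k\ge0$, it follows that
\[
\overline\cn(y)=e^{\gamma y+O(\delta)+o(1)}\Sigma(s)+o\big(\cn(e^s)\big).
\]
Taking $y=0$ and using $\cn(e^s)\le\overline\cn(0)$ shows that $\cn(e^s)=O(\Sigma(s))$. The last error term is therefore $o(\Sigma(s))$. Since $\overline\cn(y-\delta)\le\cn(e^{s+y})\le\overline\cn(y)$, the result follows on letting $\delta\to0$.

If $h>0$ no smoothing is needed. For $y\in h\bz$, \eqref{decomp} reads
\[
\cn(e^{s+y})=\sum_k\sum_{a\in s-b_k+h\bz}\xi_k(a)\,\nu_k(\{s+y-a\}).
\]
The same estimates dispose of the non-central pairs. For central pairs, Lemma~\ref{lem:llt}(b) gives $\nu_k(\{s+y-a\})\sim c_shH_k(s)e^{\gamma(y-a)}$ uniformly, and we conclude as before.
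\end{proof}

\begin{cor}
If $v>0$ and $h=0$, then almost surely $\cn$ is regularly varying with index $\gamma$, $\lambda_{j+1}/\lambda_j\to1$, and
\[
\sum_je^{-t\lambda_j}\sim\Gamma(1+\gamma)\,\cn(1/t)\qquad\text{as }t\to0 .
\]
\end{cor}

\begin{proof}
The first claim is part of the theorem. The second follows because $\cn(c\lambda)>\cn(\lambda)$ eventually, for each $c>1$. The third is Karamata's theorem \cite[Section XIII.5]{Fel}.
\end{proof}

\section{The Weyl Limit}

\subsection{Overview}
We first show that $\cn(\lambda)\asymp\lambda^\gamma$ exactly when $\sigma=0$. If $v=0$, large jumps of $\cn$ rule out a limit. If $\sigma=0<v$, the sum in Theorem~\ref{thm:equiv} is spread over about $\sqrt s$ necks and obeys a law of large numbers. The last two arguments both use the fact that eigenvalues depend little on deep levels of the tree.

\subsection{Weyl Bounds}

\begin{thm}\label{thm:bounds}
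If $\sigma>0$ then almost surely $\cn(\lambda)/\lambda^\gamma$ has lower limit $0$ and upper limit $\infty$. If $\sigma=0$ then almost surely $c\lambda^\gamma\le\cn(\lambda)\le C\lambda^\gamma$ for all $\lambda\ge C$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{intro2}. If $\sigma=0$, Lemma~\ref{lem:sigma} shows that the ratio of the mass or crossing time of a node to that of its parent is bounded below. Proposition~\ref{prop:FHH}(d) with $n=2$ then gives $\lambda_1^\bfi\le C_2$ for all nodes $\bfi$ and some constant $C_2$. For $\lambda\ge C$ we can also choose a cut $\Lambda$ on which $C_2\le t_\bfi\lambda\le C$. By \eqref{bracket}, $|\Lambda|\le\cn(\lambda)\le C|\Lambda|$. Finally $|\Lambda|\asymp\lambda^\gamma$, because $\sum_\Lambda t_\bfi^\gamma=1$.
\end{proof}

\subsection{Perturbation of Eigenvalues}

\begin{lem}\label{lem:perturb}
Suppose two trees, each with infinitely many necks, have the same first $k$ blocks. Then their eigenvalues satisfy
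\[
\big|\lambda_j^{-1/2}-\lambda_j'^{-1/2}\big|\le C\max_{|\bfi|=n(k)}t_\bfi^{1/2}\le Cr_{\sup}^{k/2}\qquad\text{for all }j .
\]
\end{lem}

\begin{proof}
The $\lambda_j^{-1/2}$ are the singular values of the embedding of $(\cf_D,\ce)$ in $L^2(\mu)$. Fix $x_0\in V_0$, let $n=n(k)$, and put $\Pi f=\sum_{|\bfi|=n}f(\psi_\bfi(x_0))\mathbf 1_{K_\bfi}$. By Proposition~\ref{prop:FHH}(a),(b),
\[
\|f-\Pi f\|_2^2\le C\sum_{|\bfi|=n}\mu_\bfi\ce^\bfi(f\circ\psi_\bfi)\le C\max_{|\bfi|=n}t_\bfi\;\ce(f).
\]
The operator $\Pi$ annihilates the functions vanishing on $V_n$, and on their orthogonal complement $\ce=\ce_n$. Its singular values are therefore determined by $\ce_n$ and the $\mu_\bfi$, $|\bfi|=n$, and so are the same for both trees. Singular values are $1$-Lipschitz in the operator norm, which gives the result.
\end{proof}

\subsection{The Case of No Spatial Variability}

\begin{thm}\label{thm:v0}
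If $v=0$ then almost surely $\cn$ is not regularly varying.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:span}, $r_i^Fw_i^F$ does not depend on $i$ for almost every $F$, so the weights are invariant under $\mathfrak S$. Consider a $1$-variable tree built from such IFSs. If $g\in\mathfrak S$ then $g\circ\psi_i^F=\psi_{i'}^F\circ g'$ for some $g'\in\mathfrak S$ and some $i'$ with the same resistance and weight as $i$. By induction, the set, form and measure of this tree are invariant under $\mathfrak S$. Following \cite{BK}, consider the functions which are odd under every reflection in $\mathfrak S$. They form a reducing subspace for the Neumann Laplacian. They vanish on $V_0$, since each vertex is fixed by some reflection.

We claim that the lowest eigenvalue $\lambda_*$ in this subspace is at most a constant. The open set condition and the lower bound on the contraction ratios keep these ratios away from $1$. Every cell has a vertex whose distance from a given hyperplane is at least $c$ times the size of the cell. So, a bounded number of levels further down, it contains a set $K_\bfi$ disjoint from that hyperplane. Treating the mirrors of $\mathfrak S$ in turn, we find a set $K_\bfi$ of bounded level which avoids them all. It is connected, so its images under $\mathfrak S$ are disjoint. Antisymmetrising its first Dirichlet eigenfunction gives $\lambda_*\le\lambda_1^\bfi/t_\bfi\le C$, by Proposition~\ref{prop:FHH}(d).

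Now fix $\epsilon>0$ and a large integer $L$. Almost surely $Y_{k+1}=\dots=Y_{k+L}=1$ for infinitely many $k$. For such a $k$, modify the tree below level $n(k+L)$ by repeating the last IFS at every node. The modified $K^{(k)}$ is of the type just considered, and has a Neumann eigenfunction vanishing on $V_0$ with eigenvalue $\lambda_*\in[e^{-C_0},C]$.

Let $Z_k$ be the number of nodes of level $n(k)$; they all have crossing time $e^{-M_k}$. Copy the eigenfunction into any one of the corresponding cells and extend it by zero. By Proposition~\ref{prop:FHH}(a) this gives a Dirichlet eigenfunction of the modified gasket, with eigenvalue $\lambda=\lambda_*e^{M_k}$. So $\lambda$ has multiplicity at least $Z_k$.

Undoing the modification changes each $\lambda_j^{-1/2}$ by at most $Cr_{\sup}^{L/2}\lambda^{-1/2}$, by Lemma~\ref{lem:perturb}. For $L$ large in terms of $\epsilon$ we obtain
\[
\cn(e^\epsilon\lambda)-\cn(e^{-\epsilon}\lambda)\ge Z_k,
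\]
while $\cn(\lambda)\le CZ_k$ by \eqref{bracket}. Hence $\limsup_{\lambda\to\infty}\cn(e^{2\epsilon}\lambda)/\cn(\lambda)\ge1+c$, with $c$ independent of $\epsilon$. This is impossible for a regularly varying function.
\end{proof}

\subsection{The Self-Averaging Case}
Assume now that $\sigma=0$. Theorem~\ref{thm:bounds}, applied to $K^{(k)}$, and \eqref{xibound} give
\begin{equation}\label{xideg}
e^{-\gamma a}\xi_k(a)\le C\min\big(1,e^{CY_{k+1}-\gamma a}\big)\mathbf 1_{\{a\ge-C_0\}} .
\end{equation}
For $u\in\br$ put
\[
\hat\xi_k(u)=\int e^{-(\gamma+\im u)a}\xi_k(a)\,da,\qquad \Xi_k(u)=e^{-\im ub_k}\hat\xi_k(u).
\]
Let $\alpha(u)=E_V\hat\xi_0(u)$ if $e^{\im ub_1}=1$ almost surely, and $\alpha(u)=0$ otherwise. By \eqref{xideg}, $|\hat\xi_k(u)|$ and $A_k(s)$ are at most $CY_{k+1}$.

\begin{lem}\label{lem:avg}
Fix $u\in\br$. Almost surely, for all large $s$ and all $0\le l<l+n\le Ds$,
\[
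\Big|\sum_{k=l+1}^{l+n}\big(\Xi_k(u)-\alpha(u)\big)\Big|\le Cs^{1/10}\sqrt n .
\]
\end{lem}

\begin{proof}
Consider two trees with the same first $j\ge1$ blocks, and let $T>0$. Each has at most $Ce^T$ eigenvalues below $e^T$. The function $\min(\log\lambda,T)$ is Lipschitz in $\lambda^{-1/2}$ with constant $2e^{T/2}$. So Lemma~\ref{lem:perturb} gives
\[
\int_{-\infty}^Te^{-\gamma a}|\cn(e^a)-\cn'(e^a)|\,da\le Ce^{3T/2}r_{\sup}^{j/2}.
\]
The same bound holds for the two functions $\cn^{(1)}$. Since $\sum_{\cb_1}e^{-\gamma x_\bfi}=1$, it holds for the two defects $\xi_0$ as well. By \eqref{xideg}, the range $a>T$ contributes at most $Ce^{CY_1-\gamma T}$ to $\hat\xi_0(u)$. Taking $T$ to be a small multiple of $j$, we obtain
\begin{equation}\label{dep}
|\hat\xi_0(u)-\hat\xi_0'(u)|\le C\min\big(Y_1,e^{CY_1-cj}\big).
\end{equation}

Let $\cg_k$ be generated by the first $k$ blocks, and write
\[
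\hat\xi_k(u)-E_V\hat\xi_0(u)=\sum_{j\ge1}\Delta_{k,j},\qquad
\Delta_{k,j}=E_V[\hat\xi_k(u)\mid\cg_{k+j}]-E_V[\hat\xi_k(u)\mid\cg_{k+j-1}].
\]
Fix $p\ge2$. The norm $\|\Delta_{k,j}\|_p$ does not depend on $k$. It is summable in $j$, by \eqref{dep} and the geometric tail of $Y_1$. Put $z_k=e^{-\im ub_k}$. For each $j$ the variables $z_k\Delta_{k,j}$ are martingale differences in $k$, so Burkholder's inequality gives
\[
\Big\|\sum_{k=l+1}^{l+n}z_k\big(\hat\xi_k(u)-E_V\hat\xi_0(u)\big)\Big\|_p\le C_p\sqrt n .
\]
If $z_1=1$ almost surely, this is the sum in the lemma. Otherwise $E_Vz_1\ne1$, and
\[
(1-E_Vz_1)z_k=(z_k-z_{k+1})+\big(z_{k+1}-E_V[z_{k+1}\mid\cg_k]\big).
\]
The first term on the right telescopes and the second is a bounded martingale difference. Hence $\|\sum_{k=l+1}^{l+n}z_k\|_p\le C_{p,u}\sqrt n$. In both cases the sum in the lemma has $L^p$ norm $O(\sqrt n)$, uniformly in $l$. Take $p=40$, and apply Markov's inequality, a union bound over $l$ and $n$, and the Borel--Cantelli lemma along integer $s$.
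\end{proof}

Call the model \emph{arithmetic} if there is $h_0>0$ such that $P$-a.s.\ all the numbers $\log t_i^F$ lie in $h_0\bz$. In that case we take $h_0$ maximal.

\begin{thm}\label{thm:weyl}
Suppose $\sigma=0<v$. If the model is not arithmetic then almost surely
\[
\lim_{\lambda\to\infty}\frac{\cn(\lambda)}{\lambda^\gamma}=\frac1m\int_\br e^{-\gamma a}E_V\xi_0(a)\,da\in(0,\infty).
\]
If it is arithmetic, let
\[
G(s)=\frac{h_0}m\sum_{a\in s+h_0\bz}e^{-\gamma a}E_V\xi_0(a).
\]
Then almost surely $e^{-\gamma(s+jh_0)}\cn(e^{s+jh_0})\to G(s)$ as $j\to\infty$, at every continuity point $s$ of $G$. The Weyl limit exists if and only if $G$ is constant.
\end{thm}

\begin{proof}
Let $X(s)=e^{-\gamma s}\cn(e^s)$. It is bounded by Theorem~\ref{thm:bounds}, so Theorem~\ref{thm:equiv} gives
\[
X(s)=c_s\sum_kA_k(s)e^{-J_k(s)}+o(1).
\]
Let $\kappa$ be the last index with $M_\kappa\le s$. Put $\omega_k=c_s\exp(-m^3(k-\kappa)^2/2vs)$ if $|k-\kappa|\le s^{11/20}$, and $\omega_k=0$ otherwise. Then $\sum_k\omega_k\to1/m$, and the total variation of $(\omega_k)$ is $O(s^{-1/2})$.

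Let $|y|\le1$. If $|k-\kappa|\le s^{11/20}$ then $s+y-M_k=m(\kappa-k)+O(s^{3/10})$ by \eqref{good2}. Lemma~\ref{lem:shape}(b) then gives
\[
J_k(s+y)=\frac{m^3(k-\kappa)^2}{2vs}+O(s^{-1/10}).
\]
For the other $k\le Ds$, Lemma~\ref{lem:shape}(a) gives $J_k(s+y)\ge cs^{1/10}$. The terms with $k>Ds$ are negligible as before. Since $A_k=O(\log s)$ for $k\le Ds$, we obtain
\begin{equation}\label{X}
X(s+y)=\sum_k\omega_kA_k(s+y)+o(1),\qquad\text{uniformly in }|y|\le1 .
\end{equation}
By Lemma~\ref{lem:avg} and summation by parts, for each fixed $u$, almost surely
\begin{equation}\label{modes}
\sum_k\omega_k\big(\Xi_k(u)-\alpha(u)\big)=O\big(s^{-1/2+1/10+11/40}\big)\to0 .
\end{equation}
If $h=0$ the model is not arithmetic and $A_k=\Xi_k(0)$, so $X(s)\to\alpha(0)/m$ as claimed.

Let $h>0$. The $h$-periodic function $A_k$ has Fourier coefficients $\Xi_k(u)$, $u\in(2\pi/h)\bz$. Take a smooth $\chi$ supported in $[-1,1]$, and put $\check\chi(u)=\int\chi(y)e^{\im uy}dy$. By \eqref{X},
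\[
\int\chi(y)X(s+y)\,dy=\sum_{u\in(2\pi/h)\bz}\check\chi(u)e^{\im us}\sum_k\omega_k\Xi_k(u)+o(1).
\]
The numbers $\check\chi(u)$ are summable, $|\Xi_k(u)|\le\Xi_k(0)$, and $\sum_k\omega_k\Xi_k(0)$ stays bounded. So by \eqref{modes} we may replace each inner sum by $\alpha(u)/m$.

For $u\in(2\pi/h)\bz$, the condition that $e^{\im ub_1}=1$ almost surely says that $ux_\bfi\in2\pi\bz$ for all $\bfi\in\cb_1$. By Lemma~\ref{lem:sigma} and the event $\{Y_1=1\}$, this is equivalent to $u\log t_i^F\in2\pi\bz$ for all $i$, $P$-a.s. So it holds exactly for $u\in(2\pi/h_0)\bz$ in the arithmetic case, and only for $u=0$ otherwise. Defining $G\equiv\alpha(0)/m$ in the non-arithmetic case, we have in both cases
\[
\int\chi(y)\big(X(s+y)-G(s+y)\big)\,dy\to0 .
\]
Now $e^{\gamma s}X(s)$ is increasing. If $\chi\ge0$ has integral $1$, it follows that $X(s)\le e^{\gamma\delta}\int\chi(y)X(s+y)\,dy$ when $\chi$ is supported in $(0,\delta)$. The reverse inequality holds with $e^{-\gamma\delta}$ when $\chi$ is supported in $(-\delta,0)$. Letting $\delta\to0$ gives the stated limits, and shows that $X$ converges if $G$ is constant. The limit is positive by Theorem~\ref{thm:bounds}. Conversely, if $X$ converges then $G$ is constant almost everywhere. By \eqref{xideg} and dominated convergence $G$ is right continuous, so it is constant.
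\end{proof}

\begin{cor}\label{cor:weyl}
Suppose the model is not arithmetic. If $\sigma=0<v$, then $\cn(\lambda)/\lambda^\gamma$ converges almost surely to a non-random positive constant. In all other cases it almost surely has no limit in $(0,\infty)$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:bounds}, \ref{thm:v0} and \ref{thm:weyl}.
\end{proof}

\begin{rem}
The case $\sigma=0<v$ occurs for genuinely random gaskets and for every $V$. Give SG(2) the weights $1/3$, so that $\gamma_F=\log3/\log5$. For SG(3), with weights summing to $1$, the exponent $\gamma_F$ is larger than this when the weights are equal. It approaches the smaller value $\log3/\log(45/7)$ as the mass concentrates equally on three of the cells. By continuity there are uncountably many positive weight vectors for which the two exponents agree, and only countably many of them give an arithmetic model. For each of the others, every $V$-variable mixture of the two gaskets has a Weyl limit.
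\end{rem}

\begin{thebibliography}{99}

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{BH} M.~T. Barlow and B.~M. Hambly, Transition density estimates for Brownian motion on scale irregular Sierpinski gaskets, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 531--557.

\bibitem{BK} M.~T. Barlow and J.~Kigami, Localized eigenfunctions of the Laplacian on p.c.f.\ self-similar sets, \emph{J. London Math. Soc.} 56 (1997), 320--332.

\bibitem{BHS} M.~Barnsley, J.~E. Hutchinson and \"O.~Stenflo, $V$-variable fractals: fractals with partial self similarity, \emph{Adv. Math.} 218 (2008), 2051--2088.

\bibitem{CCH} P.~H.~A. Charmoy, D.~A. Croydon and B.~M. Hambly, Central limit theorems for the spectra of classes of random fractals, arXiv:1503.06028.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

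\bibitem{FHH} U.~Freiberg, B.~M. Hambly and J.~E. Hutchinson, Spectral asymptotics for $V$-variable Sierpinski gaskets, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 2162--2213; arXiv:1502.00711.

\bibitem{GL} Z.~Gao and Q.~Liu, Exact convergence rates in central limit theorems for a branching random walk with a random environment in time, arXiv:1507.00099.

\bibitem{Gro} P.~Groeneboom, Brownian motion with a parabolic drift and Airy functions, \emph{Probab. Theory Related Fields} 81 (1989), 79--109.

\bibitem{Ham} B.~M. Hambly, On the asymptotics of the eigenvalue counting function for random recursive Sierpinski gaskets, \emph{Probab. Theory Related Fields} 117 (2000), 221--247.

\bibitem{HL} C.~Huang and Q.~Liu, Branching random walk with a random environment in time, arXiv:1407.7623.

\bibitem{JLM} S.~Janson, G.~Louchard and A.~Martin-L\"of, The maximum of Brownian motion with parabolic drift, arXiv:1002.0497.

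\bibitem{KL} J.~Kigami and M.~L. Lapidus, Weyl's problem for the spectral distribution of Laplacians on p.c.f.\ self-similar fractals, \emph{Comm. Math. Phys.} 158 (1993), 93--125.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Min} L.~A. Minorics, Spectral asymptotics for Krein-Feller-operators with respect to $V$-variable Cantor measures, arXiv:1808.06950.

\bibitem{Sto} C.~Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\bibitem{Tro} S.~Troscheit, On the Minkowski content of self-similar random homogeneous iterated function systems, arXiv:2103.04664.

\bibitem{Vaa} J.~D. Vaaler, Some extremal functions in Fourier analysis, \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.

\bibitem{Wu} W.~B. Wu, Nonlinear system theory: another look at dependence, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

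\end{thebibliography}

\end{document}
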